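\documentclass{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\title{Polynomial decompositions by averaging and rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    We give a short elementary proof of the polynomial decomposition theorem of Keevash and Lim.
    Fix positive integers $m_1,\dots,m_k$, and suppose that $F\in\ZZ[x]$ is a multiple of
    $(1-x^{m_1})\cdots(1-x^{m_k})$ with degree at most $n$ and $\ell^1$ norm $|F|$.
    The theorem says that $O(|F|+n)$ polynomials $\pm x^c(1-x^{m_1a_1})\cdots(1-x^{m_ka_k})$,
    all of degree at most $n$, suffice to express $F$ as their sum.
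    The original proof uses a signed distribution on a cross polytope built from Legendre polynomials,
    randomised rounding, and a cyclotomic reduction to the case $m_1=\dots=m_k=1$.
    Ours uses only long division, the sum of a geometric progression and linear dependence.
    It treats all $m_1,\dots,m_k$ at once and gives an explicit constant.
\end{abstract}

\section{Introduction}

Take an integer polynomial $F$ with $F(1)=0$, and let $|F|$ be the sum of the absolute values of its coefficients.
By pairing positive monomials with negative ones, we can write $F$ as a sum of $|F|/2$ binomials $\pm x^c(1-x^a)$.
What if $F$ vanishes to order $k$ at $1$? How many products $\pm x^c(1-x^{a_1})\cdots(1-x^{a_k})$ are then needed?
Can they be chosen without exceeding the degree of $F$?

Keevash and Lim \cite{KL1} met these questions when correcting the line sums of a planar lattice configuration
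one direction at a time, in the algebraic framework for discrete tomography of Hajdu and Tijdeman \cite{HT}.
Their answer, Theorem~\ref{thm:main} below, supplies the absorption step both for their approximate counting
theorem \cite[Theorem 1.1]{KL1} and for their solution of Sagdeev's problem on tiling one figure by several dominoes \cite{KL2}.
Its proof occupies Sections 2--4 of \cite{KL1}, and we know of no other.
Our purpose is to give a much shorter one.

\subsection{Polynomial decompositions and filling norms}

Throughout, we fix $k\ge1$ and a vector $m=(m_1,\dots,m_k)$ of positive integers, and put
\[
    D=m_1+\dots+m_k,\qquad P=\prod_{i=1}^k(1-x^{m_i}),\qquad P_a=\prod_{i=1}^k(1-x^{m_ia_i}),
\]
where $a=(a_1,\dots,a_k)$ is any vector of non-negative integers.
Following \cite{KL1}, the polynomials $\pm x^cP_a$ with $c\ge0$ are called \emph{$m$-basic},
and the $\ell^1$ norm $|F|$ of the coefficients of $F$ is called its \emph{size}.
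Every $m$-basic polynomial is divisible by $P$ and has size at most $2^k$.

The main result is \cite[Theorem 1.2]{KL1}, which we state with the constant given by our proof.

\begin{thm} \label{thm:main}
    Suppose that $F\in\ZZ[x]$ is divisible by $P$ and $\deg F\le n$.
    Then $F$ is a sum of at most $(12D)^{2k}\max(|F|,n)$ $m$-basic polynomials, all of degree at most $n$.
\end{thm}

The least possible number of summands is a filling norm in the sense of Gromov \cite{Gr}.
It cannot be bounded in terms of $|F|$ alone: for $m=(1,1,1)$, there are polynomials of size $6$
that need $\Omega(\log n)$ summands \cite[Section 3.4]{KL1}.
With real coefficients the dependence on $n$ disappears. This is \cite[Theorem 1.3]{KL1},
which also drops out of our argument.

\begin{thm} \label{thm:real}
    Let $B$ be the space of real polynomials of degree at most $n$, let $\cB$ be the set of $m$-basic polynomials in $B$,
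    and let $\partial:\RR^{\cB}\to B$ send $\lambda$ to $\sum_{p\in\cB}\lambda_pp$.
    There is a linear map $\delta:B\to\RR^{\cB}$ such that every $F\in B$ divisible by $P$ satisfies
    $\partial\delta(F)=F$ and $\|\delta(F)\|_1\le(42D^2)^k|F|$.
\end{thm}

We keep the overall plan of \cite{KL1}, which goes back to \cite{Ke}.
A \emph{focusing step} lowers the degree, a \emph{cancelling step} lowers the size by rounding a real decomposition,
and the two are applied in turn. The simplification lies in how the real decomposition is found and how it is rounded.

\subsection{Motivation for the cancellation step}

Suppose that $k=m_1=1$ and that $R$ is divisible by $1-x$. Pairing monomials would settle this case,
but we want an argument that can be multiplied over $k$ factors. For a positive integer $L$,
let $A=(1+x+\dots+x^{L-1})/L$ and split $R$ as
\begin{equation} \label{eq:split}
    R=R(1-A)+RA=\frac1L\sum_{b=1}^{L-1}R\cdot(1-x^b)+\frac1L\cdot\frac{R}{1-x}\cdot(1-x^L).
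\end{equation}
The sum over $b$ is visibly a combination of basic polynomials of total weight at most $|R|$.
In the last term, dividing by $1-x$ may multiply the size by as much as $\deg R$,
but the factor $1/L$ pays for this if $L$ is comparable to $\deg R$.

The drawback of \eqref{eq:split} is that its terms have larger degree than $R$.
In \cite{KL1} the averaging is confined to the original range of exponents, and this is what leads to the cross polytope.
We instead let the degree double, having first divided it by four in the focusing step.

For the rounding, we use Carath\'eodory's argument \cite{Ca} to pass to a real decomposition with only $O(n)$ terms.
Rounding down then leaves an error of size $O(n)$, however large $|R|$ was.
Alternating such a rounding with a step that shrinks the number of constraints is a familiar device,
used for example in the bin packing algorithm of Karmarkar and Karp \cite{KK}.

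\subsection{An averaging identity}

Applying \eqref{eq:split} once for each factor of $P$ gives the following lemma, in which $[L]=\{1,\dots,L\}$.
It takes the place of both the Legendre distribution \cite[Section 2]{KL1} and the cyclotomic reduction \cite[Section 4]{KL1}.

\begin{lem} \label{lem:average}
    Let $L$ be a positive integer and let $R\in\RR[x]$ be divisible by $P$, with $\deg R<DL$.
    For $a\in[L]^k$, define the polynomial $R_a=R/\prod_{i:\,a_i=L}(1-x^{m_i})$. Then
    \[
        R=\frac1{L^k}\sum_{a\in[L]^k}R_aP_a
        \qquad\text{and}\qquad
        \frac1{L^k}\sum_{a\in[L]^k}|R_a|\le(2D)^k|R|.
    \]
\end{lem}

The idea behind the lemma comes from approximation theory, where multiplication by $A$ corresponds to taking a Steklov mean.
When all $m_i=1$, the bound in Theorem~\ref{thm:real} is dual to a discrete form of Whitney's theorem \cite{Wh}
that a continuous function with bounded $k$th differences is close to a polynomial of degree less than $k$.
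Splitting a function into a local average and a remainder is a standard route to that theorem;
see Johnen and Scherer \cite{JS}, and D\~ung and Ullrich \cite{DU} for products of such averaging operators.
We use no results from these papers.

\subsection{Organisation of the paper}

Section~\ref{sec:average} proves Lemma~\ref{lem:average}, and Section~\ref{sec:decomp} deduces
Theorems~\ref{thm:real} and~\ref{thm:main} from it. These two sections are self-contained.
We do not revisit the applications in \cite{KL1,KL2}, which need only the statement of Theorem~\ref{thm:main} and not its proof.

\subsection*{Statement on AI use}
The proofs and text of this paper were produced by an AI system (Claude).

\section{Analysis of the averaging identity} \label{sec:average}

We begin with a bound for long division, which will serve for the focusing step as well.

\begin{lem} \label{lem:quotient}
    Let $F\in\RR[x]$ have degree at most $n$, and let $t_1,\dots,t_s\ge t$ be positive integers.
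    Then the quotient $G$ in the division with remainder of $F$ by $\prod_{j=1}^s(1-x^{t_j})$ satisfies $|G|\le(n/t)^s|F|$.
\end{lem}

\begin{proof}
    The quotient of $x^d$ by $1-x^{t_1}$ is $-(x^{d-t_1}+x^{d-2t_1}+\cdots)$, which has $\floor{d/t_1}\le n/t$ terms when $d\le n$.
    By linearity this proves the case $s=1$. The quotient by a product is obtained by taking
    the quotients by its factors in succession, and these never raise the degree, so the general case follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
    Since $(1-y^L)/(1-y)=1+y+\dots+y^{L-1}$, we have
    \[
        L=\sum_{b=1}^{L-1}(1-y^b)+\frac{1-y^L}{1-y}.
    \]
    Multiplying together the instances $y=x^{m_1},\dots,x^{m_k}$ of this identity gives
    \[
        L^k=\sum_{a\in[L]^k}\frac{P_a}{\prod_{i:\,a_i=L}(1-x^{m_i})}.
    \]
    Each denominator divides $P$, and hence $R$, so multiplying by $R/L^k$ gives the first claim.
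    For the second, let $s(a)$ be the number of $i$ with $a_i=L$.
    Lemma~\ref{lem:quotient} with $t=1$ gives $|R_a|\le(DL)^{s(a)}|R|$, and
    \[
        \sum_{a\in[L]^k}(DL)^{s(a)}=(L-1+DL)^k\le(2DL)^k.\qedhere
    \]
\end{proof}

\section{Polynomial decomposition} \label{sec:decomp}

For $H=\sum_ch_cx^c\in\RR[x]$, the \emph{expansion} of $HP_a$ will mean the expression $\sum_ch_c\,x^cP_a$.
It is a combination of $m$-basic polynomials of degree at most $\deg(HP_a)$, whose coefficients have $\ell^1$ norm $|H|$.
If $H\in\ZZ[x]$, we may read it as a sum of $|H|$ such polynomials.

Our focusing step, a variant of the one in \cite[Section 3.2]{KL1}, is a single long division by $P(x^L)=P_{(L,\dots,L)}$.

\begin{lem}[Focusing step] \label{lem:focus}
    Let $n\ge4D$ and $L=\floor{n/(4D)}$. Suppose that $F\in\RR[x]$ is divisible by $P$ and $\deg F\le n$.
    Write $F=G\cdot P(x^L)+R$ with $\deg R<DL$. Then $P\mid R$, and
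    \[
        |G|\le(8D)^k|F|,\qquad |R|\le(17D)^k|F|.
    \]
    If $F$ has integer coefficients, then so do $G$ and $R$.
\end{lem}

\begin{proof}
    The polynomial $P(x^L)$ has degree $DL$ and leading coefficient $\pm1$, and is divisible by $P$.
    This gives everything except the two bounds. As $n<4D(L+1)\le8DL$, Lemma~\ref{lem:quotient} with $t=L$
    gives $|G|\le(8D)^k|F|$. Hence $|R|\le|F|+2^k|G|\le(17D)^k|F|$.
\end{proof}

\subsection{Real filling}

The real theorem is now immediate. It is not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
    It suffices to define $\delta$ on the subspace of multiples of $P$, as any linear extension to $B$ will do.
    If $n<4D$, let $\delta(F)$ be the expansion of $(F/P)\cdot P$, which has norm at most $(4D)^k|F|$ by Lemma~\ref{lem:quotient}.
    Otherwise, Lemmas~\ref{lem:focus} and~\ref{lem:average} give
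    \[
        F=G\cdot P(x^L)+\frac1{L^k}\sum_{a\in[L]^k}R_aP_a,
    \]
    where every term has degree at most $n$, and $G$ and the $R_a$ depend linearly on $F$.
    Expanding each term defines $\delta(F)$, and $\|\delta(F)\|_1\le|G|+(2D)^k|R|\le(42D^2)^k|F|$.
\end{proof}

\subsection{Integer decomposition}

To cancel, we thin out the decomposition in Lemma~\ref{lem:average} and round it down.

\begin{lem}[Cancelling step] \label{lem:cancel}
    Let $L$ be a positive integer and let $R\in\ZZ[x]$ be divisible by $P$, with $\deg R<DL$.
    Then there is a sum $S$ of at most $(2D)^k|R|$ $m$-basic polynomials, all of degree less than $2DL$,
    such that $|R-S|\le2^k\cdot2DL$.
\end{lem}

\begin{proof}
    Each product $R_aP_a$ in Lemma~\ref{lem:average} has degree less than $2DL$.
    Expanding these products and absorbing signs, we can write
    \[
        R=\sum_{j=1}^N\lambda_jp_j,\qquad\text{with}\quad\lambda_j>0\quad\text{and}\quad\sum_{j=1}^N\lambda_j\le(2D)^k|R|,
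    \]
    where the $p_j$ are $m$-basic of degree less than $2DL$. Choose such an expression with $N$ minimal.

    Then the $p_j$ are linearly independent. For suppose that $\sum_j\mu_jp_j=0$ with $\mu\ne0$.
    Replacing $\mu$ by $-\mu$ if necessary, we may assume that $\sum_j\mu_j\ge0$, so that some $\mu_j$ is positive.
    Let $\tau=\min\{\lambda_j/\mu_j:\mu_j>0\}$. The coefficients $\lambda_j-\tau\mu_j$ still represent $R$,
    are non-negative and have sum at most $\sum_j\lambda_j$. One of them is zero, which contradicts the choice of $N$.

    It follows that $N\le2DL$. Now $S=\sum_j\floor{\lambda_j}p_j$ is a sum of at most $(2D)^k|R|$ of the $p_j$,
    counted with multiplicity, and $|R-S|\le\sum_j|p_j|\le2^kN$.
\end{proof}

One focusing step followed by one cancelling step halves the degree, so we can finish by induction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $K=(42D^2)^k$. We show by induction on $n$ that $K(|F|+2^kn)$ summands suffice.
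    This implies the theorem, as $(1+2^k)K\le(126D^2)^k\le(12D)^{2k}$.

    If $n<4D$, then Lemma~\ref{lem:quotient} gives $|F/P|\le(4D)^k|F|\le K|F|$,
    and the expansion of $(F/P)\cdot P$ is the required decomposition.

    If $n\ge4D$, take $L,G,R$ from Lemma~\ref{lem:focus} and then $S$ from Lemma~\ref{lem:cancel}, so that
    \[
        F=G\cdot P(x^L)+S+F',\qquad\text{where } F'=R-S.
    \]
    Put $n'=2DL\le n/2$. The first two terms together are a sum of at most
    \[
        |G|+(2D)^k|R|\le\bigl((8D)^k+(34D^2)^k\bigr)|F|\le K|F|
    \]
    $m$-basic polynomials of degree at most $n$.
    The polynomial $F'$ has integer coefficients, is divisible by $P$, and satisfies $\deg F'\le n'$ and $|F'|\le2^kn'$.
    By induction it is a sum of at most $K(2^kn'+2^kn')\le K2^kn$ $m$-basic polynomials of degree at most $n'$.
    Adding the two counts completes the proof.
\end{proof}

\end{document}
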